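# Asphericity of Linking Systems of Finite Groups

Claude

*Autonomous unpublished manuscript*

## Introduction

The classifying space of a $p$-local finite group $(S,\mathcal F,\mathcal L)$ is the $p$-completion of the nerve $|\mathcal L|$ [BLO2]. For the triple attached to a finite group $G$ it is $BG^\wedge_p$. Much less is known about the nerve before completion. It is a homotopy colimit of classifying spaces of finite groups [L], and $\Gamma=\pi_1|\mathcal L|$ is a canonical candidate for a group with the given $p$-local structure. The thesis of Díaz Ramos [D] grew out of the following problem, which it leaves open.

**Problem 1.** *Decide when $|\mathcal L|$ is aspherical. When it is not, describe the homotopy fiber of $|\mathcal L|\to B\Gamma$.*

It is noted in [D] that $|\mathcal L|$ is aspherical if $p$ is odd and $S$ has rank two. Libman and Viruel [LV] gave sufficient conditions for asphericity, and showed that $(S,\mathcal F,\mathcal L)$ can then be recovered from $\Gamma$. In the other direction, Chermak, Oliver and Shpectorov [COS] proved that the Solomon $2$-local finite groups have simply connected nerves. The group $\Gamma$ is also the subject of the eighth problem in Oliver's list [AKO, Part III]. As far as we know, Problem 1 had not been settled at any prime even for finite groups. We settle its first part for all finite groups and all $p\ge5$.

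**Theorem 2.** *Let $p\geq5$ and let $\mathcal L$ be the centric linking system of a finite group $G$ at $p$. Then $|\mathcal L|$ is aspherical if and only if no component of $G/O_{p'}(G)$ is, modulo its center, one of the following:*

* *(a) a group of Lie type in characteristic $p$ whose building has rank at least $3$;*
* *(b) an alternating group, or a classical group in characteristic different from $p$, whose Sylow $p$-subgroups are not metabelian;*
* *(c) $E_8(q)$, where $p=5$ and $q\equiv\pm1 \pmod 5$.*

*In the aspherical case, a subgroup of finite index in $\Gamma$ acts properly and cocompactly on a CAT(0) space. If (b) and (c) do not occur, the fiber of $|\mathcal L|\to B\Gamma$ is the product of the Tits buildings of the components of type (a).*

Obstruction (a) is a well known consequence of the Borel–Tits theorem. The content of Theorem 2 is that (b) and (c) are obstructions and that there are no others. The proof uses the classification of finite simple groups. Its core is the following statement, valid for every odd prime.

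**Theorem 3.** *Let $p$ be odd. Let $G=\Sigma_n$ and $m=\lfloor n/p\rfloor$, or let $G=GL_n(q)$ and $m=\lfloor n/e\rfloor$, where $p\nmid q$ and $e$ is the order of $q$ modulo $p$. Then $|\mathcal L|$ is aspherical if and only if $m<p^2$. In that case $\Gamma$ acts properly and cocompactly on a CAT(0) cube complex of dimension $\lfloor m/p\rfloor$.*

For example, at $p=5$ the nerve is aspherical for $\Sigma_{124}$ but not for $\Sigma_{125}$. The cube complex is modeled on the Stein–Farley complexes of Thompson's groups [F]. Above the threshold we build a $2$-cycle out of three commuting elements and apply Smith theory. In the linear case these elements were suggested by the unextendible product bases of [B+].

Theorem 3 has a consequence for exotic examples, which were the motivation of [D].

**Corollary 4.** *For every $p\ge5$ there are infinitely many exotic $p$-local finite groups whose nerve is not aspherical.*

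Two borderline cases arise at the prime $5$, and they fall on opposite sides.

**Theorem 5.** *At $p=5$ the nerve $|\mathcal L|$ is not aspherical for $E_8(q)$ with $q\equiv\pm1\pmod 5$, and it is aspherical for the Monster.*

For $p=3$ we obtain the asphericity criterion of Theorem 2 when no component is sporadic, or exceptional of characteristic different from $3$. We do not treat $p=2$, and in cases (b) and (c) we do not determine the homotopy type of the fiber.

By section, the contents are as follows.

* Section 1 compares linking systems with complexes of groups.
* Section 2 gives a criterion for asphericity and an obstruction to it.
* Section 3 reduces the problem to simple groups.
* Sections 4, 5 and 6 treat symmetric and linear groups, $E_8(q)$, and sporadic groups.
* Section 7 proves Theorem 2.

For reference: Theorem 3 = Theorem 4.1 + Theorem 4.2; Corollary 4 follows from Corollary 4.4; Theorem 5 = Theorem 5.1 + Theorem 6.3.

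## 1. Notation and Preliminaries

Throughout, $p$ is an odd prime, $G$ is a finite group and $S$ is a Sylow $p$-subgroup of $G$.

### 1.1. Posets

We write $\mathcal S_p(H)$ for the poset of non-trivial $p$-subgroups of $H$. A $p$-subgroup $P$ is *radical* if $P=O_p(N_H(P))$. We use the following facts from [Q] and [TW].

* $\mathcal S_p(H)$ is contractible if $O_p(H)\ne1$. It is $H$-homotopy equivalent to its subposet of radical subgroups.
* The poset of $p$-subgroups properly containing $P$ is $N_H(P)$-homotopy equivalent both to its subposet of radical subgroups and to $\mathcal S_p(N_H(P)/P)$.
* If $H$ is of Lie type in characteristic $p$, then $\sigma\mapsto O_p(H_\sigma)$ is a homotopy equivalence from its building to $\mathcal S_p(H)$.
* (Fiber lemma.) A map $f:Y\to Y'$ of $H$-posets is an $H$-homotopy equivalence if $f^{-1}(Y'_{\le y})$ is $H_y$-contractible for all $y$. The same holds with $\ge$ in place of $\le$.

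### 1.2. Linking systems

For a $p$-subgroup $P\le G$ put
$$\theta(P)=O_{p'}(C_G(P)),\qquad \bar N(P)=N_G(P)/\theta(P).$$
We call $P$ *centric* if $C_G(P)=Z(P)\times\theta(P)$. Let $\mathcal W=\mathcal W(G)$ be the poset of $p$-subgroups with $p$-solvable centralizer. A *collection* is a conjugation invariant subposet of $\mathcal W$. It is *closed* if it contains all $p$-overgroups of its members. Put
$$\mathcal B=\mathcal B(G)=\{P\in\mathcal W : O_p(\bar N(P))=P\}.$$
By the Hall–Higman lemma, $\mathcal B$ consists of the centric subgroups with $O_p(\mathrm{Out}_G(P))=1$. Its members are radical.

If $P\trianglelefteq P'$ lie in $\mathcal W$, then [KS, 8.2.12], applied in the $p$-solvable group $C_G(P)P'$, gives
$$\theta(P')=C_{\theta(P)}(P').\tag{1}$$
Hence $\theta$ reverses inclusions. For a collection $\mathcal C$ we can therefore define a category $\mathcal L^{\mathcal C}$ with objects $\mathcal C$, whose morphisms $P\to P'$ are the cosets $g\theta(P)$ with $gPg^{-1}\le P'$. Every morphism is an isomorphism followed by an inclusion.

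The centric subgroups give the centric linking system $\mathcal L(G)$. Up to equivalence it depends only on the fusion system of $G$ [O, Ch]. Moreover $H^*(|\mathcal L(G)|;\mathbb F_p)\cong H^*(G;\mathbb F_p)$, compatibly with restriction to $S$ [BLO1].

The next two lemmas are versions of results in [5A1] and [H].

**Lemma 1.1.** *Let $P\in\mathcal W$. Let $\mathcal C$ be a collection containing every proper $p$-overgroup of $P$, but not $P$. Then $(P\downarrow\mathcal L^{\mathcal C})$ deformation retracts to the full subcategory of morphisms with normal image. This subcategory is equivalent to $\mathcal S_p(\bar N(P)/P)$.*

*Proof.* Every object is isomorphic to an inclusion $P<Q$. A morphism from $P<Q$ to $P<Q'$ is a coset $h\theta(Q)$ with $h\in\theta(P)$ and $hQh^{-1}\le Q'$. The retraction is $Q\mapsto N_Q(P)$.

Suppose $P$ is normal in $Q$ and $Q'$. By Sylow's theorem, such an $h$ exists exactly when $Q\le Q'\theta(P)$. It is unique modulo $C_{\theta(P)}(Q)=\theta(Q)$. ∎

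**Lemma 1.2.** *If $\mathcal D$ is closed and $\mathcal B\cap\mathcal D\subseteq\mathcal C\subseteq\mathcal D$, then $|\mathcal L^{\mathcal C}|\simeq|\mathcal L^{\mathcal D}|$. In particular $|\mathcal L^{\mathcal C}|\simeq|\mathcal L(G)|$ for every collection $\mathcal C\supseteq\mathcal B$.*

*Proof.* Add the missing conjugacy classes to $\mathcal C$ in order of decreasing size. At each step the undercategory is contractible by Lemma 1.1, so Quillen's Theorem A applies. ∎

### 1.3. Homotopy colimits

Call $H\le G$ *admissible* if it has a normal subgroup $Q\in\mathcal W$ with $C_G(Q)\le H$. Then $O_{p'}(H)=\theta(Q)$.

**Lemma 1.3.** *If $H\le K$ are admissible, then $H\cap O_{p'}(K)=O_{p'}(H)$.*

*Proof.* Let $Q\trianglelefteq H$ and $R\trianglelefteq K$ be as in the definition. We have $[\theta(Q),C_R(Q)]\le\theta(Q)\cap R=1$. By Thompson's $A\times B$ lemma, $\theta(Q)$ centralizes $R$. So $\theta(Q)\le\theta(QR)\le\theta(R)$. The other inclusion is clear. ∎

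A finite $G$-poset $Y$ is *admissible* if the stabilizer of each chain is admissible. For each $k$, consider the groupoid whose objects are the chains $\sigma=(y_0\le\dots\le y_k)$, and whose morphisms $\sigma\to\tau$ are the cosets $gO_{p'}(G_\sigma)$ with $g\sigma=\tau$. By Lemma 1.3 these form a simplicial groupoid. Let $\Lambda(Y)$ be its realization.

Thus $\Lambda(Y)$ is the classifying space of a complex of groups over $|Y|/G$, with local groups $G_\sigma/O_{p'}(G_\sigma)$ and injective structure maps. It is the Borel construction if all the groups $O_{p'}(G_\sigma)$ are trivial. It is also the coend, over admissible orbits $G/H$, of $|Y|^H$ with the nerve of the corresponding groupoid on $G/H$. Therefore $\Lambda$ carries $G$-homotopy equivalences to homotopy equivalences.

The next lemma is a form of Libman's normalizer decomposition [L].

**Lemma 1.4.** *Every collection $\mathcal C$ is admissible, and $\Lambda(\mathcal C)\simeq|\mathcal L^{\mathcal C}|$.*

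*Proof.* The stabilizer of $P_0\le\dots\le P_k$ is admissible by means of $P_k$, so its $O_{p'}$ is $\theta(P_k)$. Hence the $k$-th groupoid is equivalent to the groupoid of functors $[k]\to\mathcal L^{\mathcal C}$ and natural isomorphisms. For any category, the latter groupoids realize to its nerve. ∎

### 1.4. Non-positive curvature

We use Haefliger's theorem on non-positively curved complexes of groups [BH, III.$\mathcal C$.4.17] in the following form.

**Theorem 1.5.** *Let $Y$ be the face poset of a finite piecewise Euclidean complex on which $G$ acts isometrically with connected quotient. Assume that $Y$ is admissible and that $O_{p'}(G_\sigma)$ fixes each cell $\sigma$ pointwise. Suppose that $\mathrm{Lk}(v)/O_{p'}(G_v)$ is CAT(1) for every vertex $v$.*

*Then $\Lambda(Y)$ is aspherical and the local groups inject in $\pi_1\Lambda(Y)$. This group acts properly and cocompactly on a CAT(0) complex with cells of the same shapes.*

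Indeed, $\mathrm{Lk}(v)/O_{p'}(G_v)$ is the link of $v$ in the local development. For cube complexes, the CAT(1) condition says that this link is a flag complex.

## 2. The fiber

Put $\Gamma=\Gamma(G)=\pi_1|\mathcal L(G)|$. The fiber of $|\mathcal L(G)|\to B\Gamma$ is the universal cover, which we denote by $\Phi(G)$. We call $G$ *aspherical* if $\Phi(G)$ is contractible, and *developable* if $S\to\Gamma$ is injective.

**Lemma 2.1.** *An aspherical group is developable. If $\mathcal D$ is closed and $S$ injects in $\pi_1|\mathcal L^{\mathcal D}|$, then so does $\bar N(P)$ for every $P\in\mathcal D$.*

*Proof.* Suppose $G$ is aspherical and a subgroup $C\le S$ of order $p$ dies in $\Gamma$. Then $BC\to|\mathcal L(G)|$ is null-homotopic. This is impossible, since $H^*(C;\mathbb F_p)$ is a finitely generated module over $H^*(G;\mathbb F_p)$.

In the second statement, a Sylow $p$-subgroup of $\bar N(P)$ injects, because its image is conjugate to that of a subgroup of $S$. So the kernel lies in $O_{p'}(\bar N(P))=1$. ∎

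### 2.1. Amalgams

Say that $P\in\mathcal B$ is *TI* if distinct Sylow $p$-subgroups of $\mathrm{Out}_G(P)=\bar N(P)/P$ intersect trivially. The next criterion is in the spirit of [LV].

**Proposition 2.2.** *Let $\mathcal D$ be a non-empty closed collection of centric subgroups. Assume that $|\mathcal L^{\mathcal D}|$ is aspherical, that $S$ injects in its fundamental group, and that all members of $\mathcal B\setminus\mathcal D$ are TI. Then $G$ is aspherical, and $\Gamma$ is obtained from $\pi_1|\mathcal L^{\mathcal D}|$ by finitely many amalgamations with finite groups.*

*In particular, if all members of $\mathcal B$ are TI, then $G$ is aspherical and $\Gamma$ is virtually free.*

*Proof.* Add the missing classes of centric subgroups in order of decreasing size. A class outside $\mathcal B$ does not change the homotopy type. Adding the class of $P\in\mathcal B$ produces the homotopy pushout of
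$$B\bar N(P)\longleftarrow |P\downarrow\mathcal L^{\mathcal D}|_{h\bar N(P)}\longrightarrow|\mathcal L^{\mathcal D}|.$$
By Lemma 1.1, the undercategory has one contractible component for each Sylow subgroup of $\bar N(P)/P$. So the middle term is $BH$, where $H=(N_G(P)\cap N_G(U))/\theta(U)$ and $U$ is a Sylow subgroup of $N_G(P)$.

The group $H$ embeds in $\bar N(P)$ and in $\bar N(U)$. By Lemma 2.1 both arrows are injective on fundamental groups. Whitehead's theorem on pushouts [D, Chapter 7] shows that the hypotheses persist. For the last assertion, start with the collection of Sylow subgroups. ∎

**Corollary 2.3.** *If $S$ has an abelian subgroup $A$ of index at most $p$, then $G$ is aspherical and $\Gamma$ is virtually free.*

*Proof.* Let $P\in\mathcal B$, chosen in its class so that $N_S(P)$ is a Sylow subgroup of $N_G(P)$. If $P\le A$ then $P=A$, which is TI.

Otherwise $N_S(P)=PN_A(P)$, and $N_A(P)$ centralizes the maximal subgroup $P\cap A$ of $P$. Now $\mathrm{Out}_G(P)$ acts faithfully on the Frattini quotient of $P$. So each of its Sylow subgroups consists of transvections with a common fixed hyperplane. Two Sylow subgroups that meet non-trivially have the same hyperplane. They then generate a $p$-group and are equal. ∎

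### 2.2. A poset model

Let $G$ be developable and fix a closed collection $\mathcal C\supseteq\mathcal B$. Choose a functor $\omega:\mathcal L^{\mathcal C}\to\Gamma$ inducing the identity on $\pi_1$. The universal cover of $\mathcal L^{\mathcal C}$ has objects $\xi=(\gamma,P)\in\Gamma\times\mathcal C$. Its morphisms $(\gamma,P)\to(\gamma',P')$ are the $\alpha:P\to P'$ with $\gamma'\omega(\alpha)=\gamma$. Put
$$P_\xi=\gamma\,\omega(P)\,\gamma^{-1},\qquad \Gamma_\xi=\gamma\,\omega(\bar N(P))\,\gamma^{-1}\cong\bar N(P).$$

A morphism $\xi\to\xi'$ gives $P_\xi\le P_{\xi'}$, and this inclusion determines its image in $P'$. Two morphisms $\xi\to\xi'$ therefore differ by an element of $\bar N(P)$ killed by $\omega$. By Lemma 2.1 they are equal.

So the universal cover is equivalent to the poset $\mathcal X$ of its isomorphism classes. This is a finite dimensional $\Gamma$-poset with stabilizers $\Gamma_\xi$, and $|\mathcal X|\simeq\Phi(G)$. It has two further properties, the second by Lemma 1.1.

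* **(X1)** The map $\xi\mapsto P_\xi$ identifies $\mathcal X_{\le\xi'}$ with the poset of subgroups of $P_{\xi'}\cong P'$ that belong to $\mathcal C$.
* **(X2)** For each $p$-subgroup $Q\le\Gamma_\xi$, there is exactly one element $\xi Q\geq\xi$ whose group is $P_\xi Q$.

We shall produce cycles in $\mathcal X$ by lifting from $\mathcal C$. Let $\widetilde{\mathcal C}$ be the universal cover of a component of $\mathcal C$. Let $\widetilde G$ be the group of pairs formed by an element of $G$ preserving that component and a lift of its action. Then $\widetilde G$ is the fundamental group of the transporter category of $G$ on $\mathcal C$, and $\widetilde{\mathcal C}$ is equivalent to its universal cover.

The projection of the transporter category onto $\mathcal L^{\mathcal C}$ thus gives a homomorphism and an equivariant poset map
$$\rho:\widetilde G\to\Gamma,\qquad \varphi:\widetilde{\mathcal C}\to\mathcal X.$$
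The stabilizer of a vertex $\widetilde P$ over $P$ is $N_G(P)$. On it, $\rho$ is the projection onto $\bar N(P)\cong\Gamma_{\varphi(\widetilde P)}$.

### 2.3. An obstruction

For a finite $p$-subgroup $Q\le\Gamma$ put $\mathcal X(Q)=\{\xi: Q\le P_\xi\}$. If $\eta$ is minimal in $\mathcal X(Q)$, then its link is $\mathcal X_{>\eta}$. With coefficients in $\mathbb F_p$, the poset map $\xi\mapsto N_{P_\xi}(P_\eta)/P_\eta$ gives
$$H_2(\mathcal X(Q),\mathcal X(Q)\setminus\{\eta\})\cong H_1(\mathcal X_{>\eta})\longrightarrow H_1(\mathcal S_p(\Gamma_\eta/P_\eta)).$$
For a $2$-chain whose boundary avoids $\eta$, we call its image the *local class* at $\eta$.

**Proposition 2.4.** *If $G$ is aspherical, then $\mathcal X(Q)$ is $\mathbb F_p$-acyclic. In particular, every $2$-cycle in $\mathcal X(Q)$ has zero local class at every minimal element.*

*Proof.* The fixed poset $\mathcal X^Q$ is $\mathbb F_p$-acyclic by Smith theory, and it contains $\mathcal X(Q)$.

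Let $\xi\le\xi'$ in $\mathcal X^Q$. By (X1) there is an element between $\xi$ and $\xi'Q$ with group $P_\xi Q$. By (X2) it is $\xi Q$. So $\xi\mapsto\xi Q$ is order preserving, and it is a deformation retraction of $\mathcal X^Q$ onto $\mathcal X(Q)$. ∎

## 3. Reduction to simple groups

Statements close to the next three lemmas appear in [AOV] and [5A2]. We prove the forms that we need.

**Lemma 3.1.** *If $N\trianglelefteq G$ and $P\in\mathcal B(G)$, then $P_0=P\cap N$ lies in $\mathcal B(N)$.*

*Proof.* Define $D$ by $D/C_N(P_0)=O_p(N_N(P_0)/C_N(P_0))$. It suffices to show that $P_0$ is a Sylow subgroup of $D$. If it is not, then $P$ normalizes a Sylow subgroup $U>P_0$ of $D$, and some $u\in U\setminus P_0$ satisfies $[u,P]\le P_0$.

The group $N_D(P)$ is normal in $N_G(P)$, centralizes $P/P_0$, and acts on $P_0$ as a $p$-group. So its image in $\mathrm{Aut}_G(P)$ is a normal $p$-subgroup, and is therefore inner. Hence $u\in P\times\theta(P)$. This gives $u\in P\cap N=P_0$, a contradiction. ∎

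**Lemma 3.2.** *Let $N\trianglelefteq G$ and assume $\mathcal B(N)\subseteq\mathcal W(G)$, as holds when $G/N$ is solvable. Then $|\mathcal L(N)|$ is, up to homotopy, a finite covering of $|\mathcal L(G)|$.*

*Proof.* Let $\mathcal N$ consist of the $p$-subgroups of $N$ that contain a member of $\mathcal B(N)$. The collection $\{P: P\cap N\in\mathcal N\}$ contains $\mathcal B(G)$ by Lemma 3.1. The functor $P\mapsto P\cap N$ then shows that $|\mathcal L(G)|\simeq|\mathcal L^{\mathcal N}(G)|$.

For $P\trianglelefteq P'$ in $\mathcal N$, coprime action and (1) give
$$\theta(P)=\theta(P')\,[\theta(P),P']\le\theta(P')N.$$
Each member of $\mathcal N$ is subnormal in a Sylow subgroup of $N$. So $M=N\theta(P)$ is independent of $P\in\mathcal N$, and it is normal in $G$.

We obtain a functor $\mathcal L^{\mathcal N}(G)\to G/M$. The associated covering is equivalent to the subcategory of morphisms represented in $M$. Since $M=N\theta(P)$ and $N\cap\theta(P)=O_{p'}(C_N(P))$, this subcategory is $\mathcal L^{\mathcal N}(N)$. ∎

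**Lemma 3.3.** *Let $A$ be a central $p$-subgroup of $G$. Then $G$ is aspherical if and only if $G/A$ is. If $G$ is developable, then $\Phi(G)\simeq\Phi(G/A)$ and $\Gamma(G/A)=\Gamma(G)/A$.*

*Proof.* For a $p$-subgroup $P\ge A$, the group $C_G(P)/A$ is normal of $p$-power index in $C_{G/A}(P/A)$. So $\theta(P)\cong\theta(P/A)$, and $P\mapsto P/A$ identifies $\mathcal B(G)$ with $\mathcal B(G/A)$.

The map $\Lambda(\mathcal B(G))\to\Lambda(\mathcal B(G/A))$ is surjective on each local group, with kernel $A$. Hence there is a homotopy fibration
$$BA\to|\mathcal L(G)|\to|\mathcal L(G/A)|.$$
Now use its homotopy sequence and Lemma 2.1. ∎

**Theorem 3.4.** *Let $L_1,\dots,L_r$ be the components of $G/O_{p'}(G)$, and put $K_i=L_i/Z(L_i)$.*

1. *$G$ is aspherical if and only if every $K_i$ is.*
2. *If every $L_i$ is developable, then $\Phi(G)\simeq\prod_i\Phi(K_i)$. Moreover, a subgroup of finite index in $\Gamma(G)$ maps onto $\prod_i\Gamma(K_i)$ with finite kernel.*

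*Proof.* We may assume $O_{p'}(G)=1$. Then each $Z(L_i)$ is a $p$-group and $p$ divides $|K_i|$. Let $N=F^*(G)=O_p(G)L_1\cdots L_r$, and let $P\in\mathcal B(N)$.

By Lemma 3.1, $P$ contains $O_p(G)$ and $P\cap L_i$ is centric in $L_i$. In particular $P\cap L_i\not\le Z(L_i)$, so $C_G(P)$ normalizes each $L_i$. Thus $C_G(P)/Z(N)$ embeds in $\prod_i C_{\mathrm{Aut}(L_i)}(P\cap L_i)$. This product is $p$-solvable, because each $\mathrm{Out}(L_i)$ is solvable. So Lemma 3.2 applies to $N$.

Both $N$ and $O_p(G)\times\prod_i K_i$ are quotients of $H=O_p(G)\times\prod_i L_i$ by central $p$-subgroups. Radical subgroups of a direct product are products of radical subgroups, so
$$|\mathcal L(H)|\simeq BO_p(G)\times\prod_i|\mathcal L(L_i)|.$$
Lemma 3.3 finishes the proof. ∎

## 4. Application: symmetric and linear groups

We treat two cases in parallel.

* In the *symmetric case*, $G=\mathrm{Sym}(V)$ with $|V|=pm$.
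* In the *linear case*, $G=GL(V)$ with $V=\mathbb F_q^{em}$, where $e$ is the order of $q$ modulo $p$.

We call $m$ the *rank* of $V$. These cases suffice for Theorem 3, because adding fewer than $p$ points, or fewer than $e$ dimensions, does not change the fusion system.

In the linear case let $k=\mathbb F_{q^e}$, let $C$ be the Sylow $p$-subgroup of $k^\times$, and let $\zeta\in C$ have order $p$. On the basis $(u_a)_{a\in\mathbb F_p}$ of $k^p$ put
$$Xu_a=u_{a+1},\qquad Zu_a=\zeta^au_a.$$
In the symmetric case let $C$ be cyclic of order $p$.

### 4.1. A cube complex

A *block* is a subset, respectively a subspace, of $V$ together with a group acting on it. There are two kinds.

* A *small block* has rank $1$. Its group is generated by a $p$-cycle, respectively is conjugate to $C\le GL_1(k)$.
* A *large block* has rank $p$. Its group is elementary abelian and regular, respectively is conjugate to $C\langle X,Z\rangle\le GL_p(k)$.

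A large block has $p+1$ *splittings* into $p$ small blocks. In the symmetric case, take the orbits of a subgroup of order $p$, with the groups that it induces. In the linear case, take the eigenlines over $k$ of a non-central element, with the groups induced by $C$. The group of a large block preserves each splitting. Together with the groups of a splitting, it generates a copy of $C\wr C_p$.

Define a cube complex $Y$ as follows. A vertex is a decomposition of $V$ into blocks. A $d$-cube is given by a vertex $v$, called its *top*, together with $d$ large blocks of $v$ and a splitting of each. Its vertices are obtained by performing any subset of these splittings. We also write $Y$ for the face poset.

For a cube $\sigma$, let $f(\sigma)$ be the group generated by the groups of the blocks of its vertices, each extended by the identity on the other blocks. It is a direct product of small, large and wreath factors. Its centralizer is the product of the centers of the factors, respectively of one copy of $k^\times$ for each factor. So $f$ is a map of $G$-posets from $Y$ onto a collection $\mathcal D$ of centric subgroups.

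If $v$ is the top of $\sigma$, then $f(v)$ and its centralizer are normal in $G_\sigma$ and fix $\sigma$ pointwise. Hence $Y$ is admissible, and $O_{p'}(G_\sigma)=\theta(f(v))$ fixes $\sigma$ pointwise.

### 4.2. Below the threshold

**Theorem 4.1.** *If $m<p^2$, then $G$ is aspherical, and $\Gamma$ acts properly and cocompactly on a CAT(0) cube complex of dimension $\lfloor m/p\rfloor$.*

*Proof.* **Step 1: $\mathcal B\subseteq\mathcal D$.** By Alperin and Fong [AF], a radical subgroup $P$ is a direct product of a trivial group and of *basic* groups, acting on the parts of a decomposition of $V$. If $P$ is centric, there is no part on which it acts trivially.

In the symmetric case, the basic groups are the iterated wreath products $A_1\wr\dots\wr A_t$ of regular elementary abelian groups. In degree less than $p^3$ these are our three kinds of factors.

In the linear case, the basic groups are $R_{\mu,\alpha,\gamma}\wr A_1\wr\dots\wr A_t$ with $t\ge0$. Here $R_{\mu,\alpha,\gamma}$ is the central product of a cyclic group of order $|C|p^\alpha$ and an extraspecial group $p^{1+2\gamma}_+$. It acts as $\mu$ copies of an irreducible module of rank $p^{\alpha+\gamma}$, with centralizer $GL_\mu(q^{ep^\alpha})$. Centricity forces $\mu=1$.

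In rank less than $p^2$ this leaves our three kinds of factors, and cyclic factors with $\alpha=1$. If the latter occur, their Galois automorphisms of order $p$ generate a non-trivial normal $p$-subgroup of $\mathrm{Out}_G(P)$. Then $P\notin\mathcal B$.

**Step 2: $f:Y\to\mathcal D$ is a $G$-homotopy equivalence.** Let $P\in\mathcal D$, and let $v$ be a vertex with $f(v)\le P$. The blocks of $v$ are the orbits of $f(v)$, respectively its pairwise non-isomorphic irreducible submodules. So each lies in the part of $V$ belonging to one factor of $P$.

On a small or a large factor, $v$ must consist of that block. Indeed, the group of a large block contains no elementary abelian subgroup of order $p^3$.

On a wreath factor $W$, the vertex $v$ has either $p$ small blocks or one large block. In the first case their groups generate the base of $W$, which is its only abelian subgroup of index $p$. In the second case the large group meets the base in a subgroup of index $p$. So the small blocks of the base form one of its splittings.

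Thus $f^{-1}(\mathcal D_{\le P})$ is a product of star-shaped trees, one for each wreath factor. It contracts $N_G(P)$-equivariantly to the product of their centers, and the fiber lemma applies. By Lemmas 1.2 and 1.4 we get $|\mathcal L(G)|\simeq\Lambda(Y)$.

**Step 3: the links.** An edge at a vertex $v$ either splits one large block of $v$ or merges $p$ small ones. A set of edges spans a cube exactly when the sets of blocks of $v$ that they involve are pairwise disjoint.

The group $\theta(f(v))$ is a direct product of groups, each acting on a single block of $v$. So $\mathrm{Lk}(v)/\theta(f(v))$ is the simplicial complex with the same description, edges being replaced by their orbits. It is a flag complex, and Theorem 1.5 applies. ∎

### 4.3. Above the threshold

**Theorem 4.2.** *If $m\ge p^2$, then $G$ is not aspherical.*

*Proof.* Suppose that $G$ is aspherical. We use Section 2 with $\mathcal C$ the collection of centric subgroups.

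Decompose $V$ into $V_0$ and $V_1$, with $V_0$ of rank $p^2$. Let $Q$ be a Sylow $p$-subgroup of $\mathrm{Sym}(V_1)$, respectively $GL(V_1)$. Identify $V_0$ with $\mathbb F_p^3$, respectively $k^p\otimes_k k^p$. Let $R_0$ be the group of translations, respectively
$$R_0=C\langle X\otimes1,\ Z\otimes1,\ 1\otimes X,\ 1\otimes Z\rangle,$$
and put $R=R_0\times Q$.

From now on $Y$ denotes the cube complex of $V_0$, and $F(\sigma)=f(\sigma)\times Q$. This is a poset map $Y\to\mathcal C_{\ge Q}$, and $|F(\sigma)|>|R|$ for all $\sigma$.

**Step 1: the subgroup $R$.** The group $R$ is centric. We claim that it is minimal in $\mathcal C_{\ge Q}$. In the symmetric case this holds because $R_0$ is abelian.

In the linear case, suppose that $H\times Q$ is centric with $H<R_0$. Then $C\le H$, and $H/C$ is a proper subspace of the symplectic space $R_0/C$. So $H$ commutes with a non-central element of $R_0$. Consider the map which is $\zeta$ on one eigenspace of that element and $1$ on the others. It is a $p$-element that centralizes $H\times Q$ and lies outside $R$, a contradiction.

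The group $Q$ is a product of iterated wreath products, and those of rank $p^2$ are larger than $R_0$. So $N_G(R)$ preserves $V_0$ and $V_1$. By the known structure of the normalizer of $R_0$ [AF], the group $\bar N(R)/R$ contains $K=SL_3(p)$, respectively $K=Sp_4(p)$, as a normal subgroup of index prime to $p$.

Let $\Delta$ be the building of $K$. We define a map of face posets $j:\Delta\to Y$.

* In the symmetric case, a line or plane of $\mathbb F_p^3$ goes to the decomposition into its cosets.
* In the linear case, an isotropic plane or line of $R_0/C$ goes to the decomposition into its joint eigenspaces.

Each block carries the group induced by its stabilizer in $R_0$. An edge of $\Delta$ goes to the $p$-cube having the images of its endpoints as opposite vertices. The map $j$ is equivariant for the preimage of $K$, and its image is fixed by $R_0$. We have
$$F(j\sigma)\le R\,F(j\sigma)>R.\tag{2}$$

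The non-trivial $p$-group $N_{RF(j\sigma)}(R)/R$ is normalized by the parabolic subgroup $K_\sigma$. So it lies in $O_p(K_\sigma)$. Hence
$$\Delta\to\mathcal S_p(K),\qquad\sigma\mapsto N_{RF(j\sigma)}(R)/R\tag{3}$$
is a homotopy equivalence.

**Step 2: three commuting elements.** We choose an apartment of $\Delta$. Its image in $Y$ is a union of two arcs from a vertex $t$ to a vertex $t'$. These arcs are indexed by $i=2,3$, and the $i$-th begins with vertices $t,m_i,t_i$. We also choose a large block $B_i$ of $m_i$, and elements $e_1,e_2,e_3$ acting trivially on $V_1$.

*Symmetric case.* Use coordinates $(x,y,z)$, and name a vertex by the coordinate directions of its blocks. The arcs are
$$[x],\ [xz],\ [z],\ [yz],\ [y]\qquad\text{and}\qquad[x],\ [xy],\ [y].$$
Let $B_2$ be the plane $y=0$ and $B_3$ the plane $z=0$. Put
$$e_1(x,0,0)=(x+1,0,0),\quad e_2(0,y,z)=(0,-y,z),\quad e_3(0,y,z)=(0,y,-z),$$
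all other points being fixed.

*Linear case.* Name a vertex by the operators that are diagonalized on the two tensor factors. The arcs are
$$[Z,Z],\ [Z,\cdot],\ [Z,X],\ [\cdot,X],\ [X,X]\qquad\text{and}\qquad[Z,Z],\ [\cdot,Z],\ [X,Z],\ [X,\cdot],\ [X,X].$$
Let $B_2=u_0\otimes k^p$ and $B_3=k^p\otimes u_0$. The eigenvectors of $X$ are $w_b=\sum_a\zeta^{ab}u_a$. Define $J$ by $Ju_a=u_{-a}$, so that $Jw_b=w_{-b}$. Let $\pi_u$ and $\pi_w$ be the coordinate projections onto $u_0$ and $w_0$ in the two bases. Put
$$e_1=1+(\zeta-1)\,\pi_u\otimes\pi_u,\quad e_2=1+(J-1)\otimes\pi_w,\quad e_3=1+\pi_w\otimes(J-1).$$
These elements commute, because $J-1$ annihilates $\pi_u$ and $\pi_w$ on both sides.

In both cases the following statements are now immediate.

* The elements $e_1,e_2,e_3$ commute and have orders $p,2,2$.
* The element $e_1$ lies in the group of a small block of $t$ contained in $B_2\cap B_3$.
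* For $i=2,3$, the element $e_i$ is the identity on $B_i$ and fixes the $i$-th arc from $t_i$ to $t'$.

Let $s_i$ be the vertex that agrees with $t$ on $B_i$ and with $t_i$ elsewhere. Each block of $m_i$ may be left whole, split as in $t$, or split as in $t_i$. These choices span a subcomplex which is a product of $p$ intervals.

Inside this subcomplex we deform the path $t,m_i,t_i$, keeping its endpoints fixed, into the concatenation of two paths. The first goes from $t$ to $s_i$ without altering the blocks in $B_i$, and it is fixed by $e_1$. The second goes from $s_i$ to $t_i$ altering only the blocks in $B_i$, and it is fixed by $e_i$.

The apartment is thereby deformed into a loop made of three paths:

* $c_1$, from $s_3$ through $t$ to $s_2$;
* $c_2$, from $s_2$ to $t'$;
* $c_3$, from $t'$ to $s_3$.

Each $c_i$ is fixed by $e_i$.

**Step 3: a $2$-cycle.** Combine this deformation with the null-homotopy given by (2). We obtain a simplicial map from a disc to $\mathcal C_{\ge Q}$ with boundary $F(c_1c_2c_3)$. One vertex goes to $R$, and all the others go to groups of larger order.

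Lift the disc to $\widetilde{\mathcal C}$. Lift $Q$ to $\widetilde G$ so that it fixes the lifted disc, and lift $e_i$ so that it fixes the lifted path $F(c_i)$. Any two of $Q,e_1,e_2,e_3$ now fix a common vertex. Its stabilizer embeds in $G$, so they still commute.

Apply $\rho$ and $\varphi$, keeping the same names. We obtain a $2$-chain $d$ in $\mathcal X(Q)$ with $\partial d=c_1+c_2+c_3$. Since $e_ic_i=c_i$, the chain
$$d'=(1-e_1)(1-e_2)(1-e_3)\,d$$
is a cycle in $\mathcal X(Q)$.

Let $\eta$ be the vertex of $d$ over $R$. By Step 1 it is minimal in $\mathcal X(Q)$. The local class of $d$ at $\eta$ is the image of the apartment under (3), so it is non-zero.

**Step 4: there is no cancellation.** We show that none of the seven non-empty products of distinct $e_i$ fixes $\eta$. Each has a power equal to $e_1$, $e_2$, $e_3$ or $e_2e_3$. Let $g$ be one of these four elements. Put $v=t$ if $g=e_1$, and $v=t'$ otherwise.

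Then $g$ fixes the vertex $\xi$ of $d$ corresponding to $v$. By (2), $P_\eta$ is the image of $R$ in $\Gamma_\xi\cong\bar N(F(v))$. So it suffices to show that $g$ does not normalize this image.

In the symmetric case $\theta(F(v))=1$. The permutation $g$ is non-trivial and fixes more than $p^2$ points of $\mathbb F_p^3$. So it is not affine, and it does not normalize $R_0$.

In the linear case, first let $g=e_1$. Both $e_1$ and $R$ lie in the $p$-group $RF(t)$, which embeds in $\bar N(F(t))$. The commutator $[e_1,X\otimes1]$ is non-trivial and fixes a $k$-subspace of $V_0$ of dimension $p^2-2>p$. So it does not lie in $R_0$.

For the other three elements, consider the action on the $p^2$ blocks $kw_a\otimes w_b$ of $t'$. The group $\theta(F(t'))$ acts trivially, and $R$ induces the translations of $\mathbb F_p^2$. The element $g$ induces a non-trivial permutation with at least $(p-1)^2+1>p$ fixed points. So it does not normalize the translations.

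Hence the other seven terms of $d'$ avoid $\eta$, and $d'$ has non-zero local class at $\eta$. This contradicts Proposition 2.4. ∎

### 4.4. Classical and exotic examples

**Corollary 4.3.** *Let $K$ be a simple alternating group, or a simple classical group in characteristic different from $p$. Then $K$ is aspherical if and only if its Sylow $p$-subgroups are metabelian. In that case $\Gamma(K)$ acts properly and cocompactly on a CAT(0) space.*

*Proof.* Write $\sim$ for isomorphism of $p$-fusion systems. Let $q^\vee$ be a prime power generating the same closed subgroup of $\mathbb Z_p^\times$ as $-q$. By [BMO]:

* $SU_n(q)\sim SL_n(q^\vee)$;
* $GO_{2n+1}(q)\sim Sp_{2n}(q)\sim Sp_{2n}(q^\vee)$;
* $GO^\pm_{2n}(q)\sim GO_{2n+1}(q)$ or $GO^\pm_{2n}(q)\sim GO_{2n-1}(q)$;
* $Sp_{2n}(q)\sim GL_{2n}(q)$ if $q$ has even order modulo $p$.

At least one of $q$ and $q^\vee$ has even order modulo $p$. Lemmas 3.2 and 3.3 thus reduce the question for $K$ to a symmetric or general linear group. A proper cocompact action on a CAT(0) space passes to subgroups of finite index. It also passes to quotients by finite normal subgroups, by taking fixed points.

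A Sylow subgroup of the symmetric or general linear group is a product of groups $C\wr C_p\wr\dots\wr C_p$. It is metabelian exactly when $m<p^2$. It is isomorphic to a Sylow subgroup of $K$, except when $K\sim PSL_m(q)$ with $p\mid q-1$, where the latter is a section of it.

In that remaining case let $m\ge p^2$, and index $p^2$ of the coordinates by $(a,b)\in\mathbb F_p^2$. A Sylow subgroup of $SL_m(q)$ contains $\mathrm{diag}(\zeta^{ab^2})$ and the permutations $(a,b)\mapsto(a+1,b)$ and $(a,b)\mapsto(a,a+b)$. Its derived subgroup therefore contains $\mathrm{diag}(\zeta^{b^2})$ and $(a,b)\mapsto(a,b+1)$. These two elements do not commute modulo scalars. So the Sylow subgroups of $K$ are not metabelian. ∎

Ruiz [R] proved that, for $m\ge p$ and $r\mid e$, the fusion system of $GL_{em}(q)$ has a saturated subsystem of index $r$, which is exotic if $r>2$. By [5A2], the nerve of its linking system is, up to homotopy, a finite covering of $|\mathcal L(GL_{em}(q))|$. We have proved:

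**Corollary 4.4.** *The exotic $p$-local finite groups of Ruiz have aspherical nerve exactly when $m<p^2$.*

For $p\ge5$, taking $r=e=p-1$ gives Corollary 4.

## 5. Application: $E_8$ at the prime $5$

**Theorem 5.1.** *If $p=5$ and $q\equiv\pm1\pmod5$, then $G=E_8(q)$ is not aspherical.*

*Proof.* The fusion system depends only on the closure of $\langle-1,q\rangle$ in $\mathbb Z_5^\times$ [BMO, Theorem A]. So we may assume that $q$ is a power of $4$. Then $G$ contains $L=PSL_4(5)$, because $E_8(4)$ does [CLSS].

Let $E\cong C_5^3$ be the unipotent radical of a point stabilizer or a hyperplane stabilizer in $L$. We compute centralizers in the algebraic group. The $124$ non-trivial characters of $E$ are conjugate under $N_L(E)$. So they occur in the Lie algebra with a common multiplicity $\mu\in\{1,2\}$. For $1\ne x\in E$ we get $\dim C(x)=248-100\mu$. A non-trivial semisimple element has centralizer of dimension at most $136$, so $\mu=2$. This has two consequences.

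First, a subgroup of order $25$ in $E$ has centralizer of dimension $8$. By [SS], this centralizer is an extension of a maximal torus by a $5$-group. The unipotent radical of every proper parabolic subgroup of $L$ contains such a subgroup of order $25$. Hence all these radicals lie in $\mathcal W(G)$.

Second, $C(E)$ is finite. So $C(x)$ is semisimple, and therefore of type $A_4A_4$. The image of $E$ in each of the two quotients $PGL_5$ has finite centralizer. It is thus conjugate to the image of $\langle X,Z\rangle$, which is self-centralizing. Hence $C(E)$ lies in an extraspecial group $5^{1+4}$, in which $E$ is maximal abelian. So $C_G(E)=E$.

Now suppose that $G$ is aspherical. Let $\mathcal C$ consist of the members of $\mathcal W$ that are centric or have order at least $125$. This is a closed collection containing $\mathcal B$, and $E$ is minimal in it.

Let $\Delta$ be the building of $L$. It is simply connected, so the $L$-map $\Delta\to\mathcal C$, $\sigma\mapsto O_5(L_\sigma)$, lifts to $\widetilde{\mathcal C}$ together with the action of $L$. We obtain a homomorphism $\rho:L\to\Gamma$ and an equivariant map $\varphi:\Delta\to\mathcal X$ with $P_{\varphi(\sigma)}=\rho(O_5(L_\sigma))$.

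Since $L$ is simple and $\rho$ is non-trivial, $\rho$ is injective. Hence $\varphi$ is injective. An apartment through the vertex corresponding to $E$ gives a $2$-cycle in $\mathcal X$. Its local class at that vertex is the class of an apartment in $\mathcal S_5(N_G(E)/E)=\mathcal S_5(SL_3(5))$, which is non-zero. This contradicts Proposition 2.4 with $Q=1$. ∎

## 6. Application: sporadic groups

### 6.1. Radical subgroups

Let $G$ be sporadic and $p\ge5$. A group of order at most $p^4$ has an abelian subgroup of index at most $p$. So Corollary 2.3 leaves only five cases. Their radical subgroups are known; see [AD], [AW], [W] and [At]. The table lists the normalizers of the centric radical subgroups other than $S$, one for each conjugacy class, in the form $P.(N_G(P)/P)$.

| $G$ | $p$ | normalizers |
|---|---|---|
| $HN$ | $5$ | $5^{1+4}.(2^{1+4}.5.4)$, $\ 5^{2+1+2}.(4.A_5)$ |
| $\mathbb M$ | $7$ | $7^{1+4}.(3\times2.\Sigma_7)$, $\ 7^{2+1+2}.GL_2(7)$, $\ 7^2.SL_2(7)$ |
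| $Ly$ | $5$ | $5^{1+4}.(4.\Sigma_6)$, $\ 5^{2+1+2}.GL_2(5)$, $\ 5^3.SL_3(5)$ |
| $\mathbb B$ | $5$ | $5^{1+4}.(2^{1+4}.A_5.4)$, $\ 5^{2+1+2}.GL_2(5)$, $\ 5^3.SL_3(5)$ |
| $\mathbb M$ | $5$ | $5^{1+6}.(2.J_2.4)$, $\ 5^{2+2+4}.(\Sigma_3\times GL_2(5))$, $\ 5^{3+3}.(2\times SL_3(5))$, $\ [5^8].(2\times GL_2(5))$, $\ 5^4.((3\times SL_2(25)).2)$ |

In the first two rows every member of $\mathcal B$ is TI, so Proposition 2.2 applies.

### 6.2. A triangle of groups

In the last three rows, let $G_1,G_2,G_3$ be the first three normalizers, chosen to contain $S$. Put $Q_i=O_5(G_i)$ and $G_I=\bigcap_{i\in I}G_i$.

The centers $Z(Q_1)<Z(Q_2)<Z(Q_3)$ are elementary abelian of orders $5$, $5^2$ and $5^3$. The group $G_i$ is the normalizer of $Z(Q_i)$, and it induces at least $SL_i(5)$ on it. Comparing orders with the table gives the following.

* $G_{13}$ and $G_{23}$ are the maximal parabolic subgroups of $G_3$ over $S$, and $O_5(G_{23})=Q_2$.
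* $G_{12}=N_G(S)$ and $G_2=G_{12}G_{23}$.
* For $Ly$ and $\mathbb B$ we have $G_{23}=G_2$ and $O_5(G_{13})=Q_1$.
* For $\mathbb M$, the group $G_{13}$ is the fourth normalizer in its row.

A centric subgroup $P\le S$ contains $Z(Q_1)$, so $PC_G(P)\le G_1$. By Lemma 1.3, $\theta(P)=1$. Hence $\mathcal B$ consists of all the centric radical subgroups.

Let $Y$ be the triangle complex whose cells of type $I$ are the cosets of $G_I$, for $\emptyset\ne I\subseteq\{1,2,3\}$. Let $\mathcal D$ be the collection of centric subgroups, from which for $\mathbb M$ we omit those of order at most $5^4$.

**Lemma 6.1.** *The map $f:Y\to\mathcal B\cap\mathcal D$, $\sigma\mapsto O_5(G_\sigma)$, is a $G$-homotopy equivalence.*

*Proof.* We show by downward induction on $|P|$ that $f^{-1}(\mathcal B_{\ge P})$ is $N$-contractible, where $N=N_G(P)$. By induction and Section 1.1, the poset $Y'=f^{-1}(\mathcal B_{>P})$ maps by an $N$-equivalence to the poset of proper $5$-overgroups of $P$.

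By the list above, $f^{-1}(P)$ has a least element $\tau$, and its stabilizer is $N$. So the order complex of $f^{-1}(\mathcal B_{\ge P})$ is the union of that of $Y'$ and the cone $Y_{\ge\tau}$. It therefore suffices to check that
$$Y'\cap Y_{\ge\tau}\to\mathcal S_5(N/P),\qquad\sigma\mapsto f(\sigma)/P,$$
is an $N$-equivalence.

For $P=S$ both sides are empty. For $P=Q_3$, and for $P=Q_1$ in $\mathbb M$, the source is the link of the vertex $\tau$. Up to subdivision, this link is the poset of non-trivial radical $5$-subgroups of $SL_3(5)$, respectively $J_2$. In all other cases $N/P$ has Sylow subgroups of order $5$, and the source is a disjoint union of cones, one for each of them. ∎

The non-trivial radical $5$-subgroups of $J_2$ are of two kinds [At]. Those of order $5$ with normalizer $A_5\times D_{10}$ we call *points*. The Sylow subgroups, of order $25$, we call *lines*. Each line contains three points, and each point lies on six lines.

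**Lemma 6.2.** *The incidence graph of points and lines of $J_2$ has girth at least $12$.*

*Proof.* The group $2.J_2$ has a faithful unitary representation on $\mathbb H^3=\mathbb C^6$. Lift the $5$-subgroups to $2.J_2$. By the character table [At], a generator of a point $a$ has eigenvalues $1,\zeta,\zeta^{-1}$, each twice, for a primitive fifth root of unity $\zeta$. Also, a Sylow subgroup fixes no non-zero vector. So $a$ fixes a quaternionic line $\ell_a$, and collinear points give orthogonal lines. For unit vectors $v_a\in\ell_a$ put
$$[a,b]=|\langle v_a,v_b\rangle|^2.$$

Let $W\cong\mathbb C^2$ be the $\zeta$-eigenspace of $a$. Then $\ell_a^\perp$ is the orthogonal sum of $W$ and its image under the quaternionic structure. The preimage in $2.J_2$ of the factor $A_5$ of the normalizer of $a$ is $SL_2(5)$, since $A_5$ cannot act faithfully on three $2$-dimensional eigenspaces. It acts faithfully on $W$.

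The twelve lines $\ell_b$ with $b$ collinear to $a$ are spanned by the eigenvectors in $W$ of the six Sylow $5$-subgroups of $SL_2(5)$. These eigenvectors give the vertices of an icosahedron in $\mathbb CP^1$. Two distinct vertices that are not antipodal subtend an angle with cosine $\pm1/\sqrt5$. Hence, if $b$ and $c$ lie on different lines through $a$,
$$[b,c]\in\{\lambda,1-\lambda\},\qquad\lambda=\tfrac12\left(1+\tfrac1{\sqrt5}\right)=0.723\ldots\tag{4}$$

Consider a cycle of length $2n$ in the incidence graph, with points $a_1,\dots,a_n$. Two points of a line generate it, so $n\ne2$. If $n=3$, then $[a_1,a_3]=0$, contrary to (4). If $n=4$, then $\ell_{a_2}=(\ell_{a_1}+\ell_{a_3})^\perp=\ell_{a_4}$, again contrary to (4).

If $n=5$, choose coordinates with $v_{a_1}=(1,0,0)$ and $v_{a_2}=(0,1,0)$. Then $v_{a_3}=(*,0,*)$ and $v_{a_5}=(0,*,*)$, and so
$$[a_3,a_5]=(1-[a_1,a_3])(1-[a_2,a_5]).$$
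By (4), the right side is $0.523\ldots$, $0.2$ or $0.076\ldots$, while the left side is $0.723\ldots$ or $0.276\ldots$. Hence $n\ge6$. ∎

**Theorem 6.3.** *Every sporadic group is aspherical at every prime $p\ge5$, and $\Gamma$ acts properly and cocompactly on a CAT(0) space.*

*Proof.* Only $Ly$, $\mathbb B$ and $\mathbb M$ at $p=5$ remain. By Lemmas 1.2, 1.4 and 6.1, the space $|\mathcal L^{\mathcal D}|$ is homotopy equivalent to the Borel construction of $Y$.

For $Ly$ and $\mathbb B$ we have $G_{123}=G_{12}$ and $G_{23}=G_2$. So each edge of type $12$ lies in a unique triangle, and each vertex of type $2$ lies on a unique edge of type $23$. Hence $Y$ collapses equivariantly to a graph, and
$$|\mathcal L(G)|\simeq B(G_1*_{G_{13}}G_3).$$

For $\mathbb M$, give the triangles the Euclidean metric with angles $\pi/6$, $\pi/2$ and $\pi/3$ at the vertices of types $1$, $2$ and $3$. The three links are the graph of Lemma 6.2, a complete bipartite graph, and the incidence graph of a projective plane. Their girths are at least $12$, $4$ and $6$, so they are CAT(1). Thus Theorem 1.5 applies to $Y$.

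The only class in $\mathcal B\setminus\mathcal D$ is that of $5^4$, which is TI. So Proposition 2.2 shows that $\mathbb M$ is aspherical. Finally, amalgamation over finite subgroups preserves the existence of proper cocompact actions on CAT(0) spaces [BH, II.11.18]. ∎

## 7. Proof of the Theorem

Let $p\ge5$ and let $K$ be a non-abelian finite simple group. We go through the classification.

Suppose $K$ is of Lie type in characteristic $p$. By the Borel–Tits theorem, $\mathcal B(K)$ consists of the unipotent radicals of the proper parabolic subgroups, and these contain their centralizers [GLS, §3.1]. So $|\mathcal L(K)|$ is the Borel construction of the building $\Delta$, and $K$ is developable.

* If $\Delta$ has rank at most $2$, this is the classifying space of a finite graph of finite groups. It is aspherical.
* If $\Delta$ has rank $r\ge3$, it is a non-trivial wedge of $(r-1)$-spheres by the Solomon–Tits theorem. Then $\Phi(K)\simeq\Delta$.

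Alternating groups, and classical groups in other characteristics, are covered by Corollary 4.3. Sporadic groups are covered by Theorem 6.3. The Tits group, and the Suzuki and Ree groups, have abelian Sylow $p$-subgroups.

Suppose $K$ is any other exceptional group, defined over $\mathbb F_q$ with $p\nmid q$. Let $e$ be the order of $q$ modulo $p$. By [GLS, Theorem 4.10.2], a Sylow $p$-subgroup has an abelian subgroup of index $p^b$. Here $b$ is the total multiplicity, in the order polynomial, of the cyclotomic polynomials of indices $ep^i$ with $i\ge1$. The order formulas give $b\le1$, unless $K=E_8(q)$, $p=5$ and $e\le2$. So either Corollary 2.3 or Theorem 5.1 applies.

Thus $K$ is aspherical exactly when it is not of type (a), (b) or (c). In every aspherical case, $\Gamma(K)$ acts properly and cocompactly on a CAT(0) space. Theorem 3.4 now gives the criterion in Theorem 2 and the statement about $\Gamma$.

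Finally, suppose that (b) and (c) do not occur. A component of $G/O_{p'}(G)$ of type (a) is simple, because its center is a $p$-group and its Schur multiplier has order prime to $p$. So it is developable. All other components are aspherical, and hence developable. By Theorem 3.4(2), the fiber $\Phi(G)$ is the product of the buildings of the components of type (a). ∎
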